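\documentclass[a4paper,onecolumn]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\renewcommand{\Pr}[1]{{\rm Pr}\left[{#1}\right]}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\Rc}{R_{\rm c}}
\newcommand{\Rcg}{R_{\rm cg}}
\newcommand{\Rag}{R_{\rm ag}}

\begin{document}
\title{The Rate Loss of Conventional Codebooks for \\ Channels with Fading and Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conventional codebook uses channel state information at the transmitter (CSIT) only to scale and rotate its symbols. The rates of such codebooks are compared with those of general adaptive codewords when the fading, the causal CSIT, and the receiver's side information (CSIR) have an arbitrary joint distribution. For scalar channels with Gaussian noise and signal-to-noise ratio $P$, the largest possible gap to capacity is shown to be $\log\log P-\log\log\log P-1+o(1)$ nats. For Gaussian codebooks it is $\log\log P-1-\gamma+o(1)$ nats, where $\gamma$ is Euler's constant. A non-asymptotic double-logarithmic bound holds if either terminal has one antenna, whereas the gap can be of order $\log P$ with two antennas at each terminal. Among adaptive codewords with Gaussian entries, full correlation need not maximize mutual information, but a conventional codebook with optimized powers loses less than 1.57 nats. The maximum generalized mutual information (GMI) with CSIR is also characterized, which corrects an earlier formula. Conventional codebooks come within 0.243 bits and a factor $\pi/4$ of this maximum, and the factor is best possible.
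\end{abstract}

\section{Introduction}
\label{sec:intro}
Shannon showed that causal channel state information at the transmitter (CSIT) is best exploited by codewords whose symbols are functions from states to channel inputs~\cite{Shannon58}. Following~\cite{Kramer23}, we call such a function an \emph{adaptive symbol} $A$. Practical transmitters use a much smaller class. They take the symbol $U$ of a \emph{conventional} codebook and send
\begin{align}
  X=b(S_T)\,U
  \label{eq:conv}
\end{align}
where $S_T$ is the CSIT and the complex-valued policy $b(.)$ controls power and phase. This structure achieves capacity for several fading models in which the channel state information at the receiver (CSIR) $S_R$ reveals the product of the fading coefficient and $b(S_T)$; see~\cite{GV97,CS99}. With partial CSIR, however, the transmitter can also use its CSIT to reduce the receiver's uncertainty, and the capacity is unknown in general. We ask how much rate \eqref{eq:conv} can lose.

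\subsection{Conventional Codebooks and GMI}
The closest earlier result is due to Kramer~\cite{Kramer23}. It restricts the entries $X(s_T)=\sqrt{P(s_T)}\,U(s_T)$ of $A$ to be jointly circularly-symmetric complex Gaussian (CSCG), and it measures rate by the generalized mutual information (GMI) of a forward model with additive white Gaussian noise (AWGN). Without CSIR, a conventional codebook is then optimal for scalar channels~\cite[Lemma~3]{Kramer23}. With CSIR, \cite[Thm.~1]{Kramer23} gives the maximum GMI as
\begin{align}
  \bar I=\E{-\log\left(1-\frac{\tilde P(S_R)}{\E{|Y|^2\,\big|\,S_R}}\right)},\qquad
  \tilde P(S_R)=\E{\,\big|\E{Y U(S_T)^*\,|\,S_T,S_R}\big|\;\Big|\;S_R}^2 .
  \label{eq:kramer}
\end{align}
We will see that attaining \eqref{eq:kramer} requires a phase condition, because the transmitter cannot adapt its phases to $S_R$. The condition holds for the on-off and Rayleigh fading examples in~\cite{Kramer23}, but not in general.

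\subsection{From GMI to Capacity}
Our main goal is to remove both restrictions, i.e., to permit arbitrary adaptive symbols and optimal decoding. One might hope that \eqref{eq:conv} then achieves capacity, at least up to a universal constant. This is false, and we determine the worst-case loss up to a vanishing term. For scalar fading channels with AWGN and signal-to-noise ratio (SNR) $P$, the loss is
\begin{align*}
  \log\log P-\log\log\log P-1+o(1)
\end{align*}
if the distribution of $U$ is optimized, and $\log\log P-1-\gamma+o(1)$ if $U$ is CSCG. The upper bounds are uniform over all fading distributions, CSIT, and CSIR, all of which may vary with $P$.

\subsection{Related Work}
A channel with CSIT can be viewed as having one input for each state~\cite[Sec.~IV-B]{Kramer23}, and then \eqref{eq:conv} is a form of beamforming. Narula, Trott, and Wornell showed that randomized beamforming has a bounded loss for multi-input, single-output channels with full CSIR~\cite{NTW99}; see also~\cite{DE13}. We borrow the idea of randomizing, and use a \emph{realization of $A$} as the policy $b(.)$. Miretti et al.\ showed that distributed CSIT can call for more Gaussian streams than antennas~\cite{MKGK21}.

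For channels without CSIT, Lapidoth and Shamai showed that Gaussian inputs can have bounded rates~\cite{LS02}. Lapidoth and Moser showed that capacity grows as $\log\log P$ if the fading has finite differential entropy, and that beamforming then achieves the second-order term for one receive antenna~\cite{LM03}. We use their duality method, and their scalar expansion enters our lower bounds on the loss. The constant $\pi/4$ below, the rounding that gives it, and the example showing its optimality are adapted from the little Grothendieck inequality; see~\cite{SZY07,Pisier12}.

\subsection{Organization}
Sec.~\ref{sec:prelim} describes the model and proves three lemmas. Sec.~\ref{sec:gmi}--\ref{sec:gauss} treat adaptive symbols with Gaussian entries.
\begin{itemize}
\item Theorem~\ref{thm:gmi} characterizes the maximum GMI with CSIR and bounds the loss of conventional codebooks.
\item Theorem~\ref{thm:corr} shows that full correlation need not solve the correlation problem posed in~\cite[Sec.~VI-E]{Kramer23}.
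\item Theorem~\ref{thm:gauss} bounds the loss in mutual information by a universal constant.
\end{itemize}
Sec.~\ref{sec:cap}--\ref{sec:mimo} treat general adaptive symbols.
\begin{itemize}
\item Theorem~\ref{thm:cap} gives the capacity up to an explicit double-logarithmic term at every SNR.
\item Theorem~\ref{thm:main}, the main result, gives the worst-case gaps to capacity.
\item Theorem~\ref{thm:mimo} treats multi-input, multi-output (MIMO) channels.
\end{itemize}
Sec.~\ref{sec:concl} lists open problems, and the appendices contain the longer proofs.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Basic Notation}
Logarithms are natural, $(x)^+=\max(0,x)$, and $\log^+x=(\log x)^+$. We often use $\log^+x\le x/e$ and $\log(1+x)\le\sqrt x$. Vectors are underlined, matrices are bold, and $\|{\bf B}\|$ is the Frobenius norm. Entropy and differential entropy are written as $\Ent(.)$ and $h(.)$. The \emph{cross-entropy bound} is $h(Y)\le\E{-\log q(Y)}$ for a density $q$, and similarly for $\Ent(.)$. For $U\sim\CN(0,1)$ we have
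\begin{align}
  \E{|U|}=\frac{\sqrt\pi}{2},\qquad \E{\log|U|^2}=-\gamma,\qquad h\big(\log|U|^2\big)=1+\gamma
  \label{eq:moments}
\end{align}
where $\gamma$ is Euler's constant, and we define
\begin{align*}
  c_0=\E{\log^+\frac{1}{|U|^2}}=\int_0^1\frac{1-e^{-u}}{u}\,du<0.797 .
\end{align*}

\subsection{Model and Rates}
A scalar fading channel with AWGN has the output
\begin{align}
  Y=HX+Z,\qquad Z\sim\CN(0,1).
  \label{eq:model}
\end{align}
The triple $(H,S_T,S_R)$ is drawn independently for each channel use. Its distribution is arbitrary, except that $G=|H|^2$ satisfies $\E{G}\le1$. The input is $X=X(S_T)=x(A,S_T)$ for a measurable function $x(.)$, all alphabets are standard Borel, and $A$, $Z$, and $(H,S_T,S_R)$ are mutually independent. We identify a realization $a$ of $A$ with the policy $x(a,.)$ and write $P_a=\E{|X|^2\,|\,A=a}$ and $P(s_T)=\E{|X(s_T)|^2}$. The capacity is~\cite{Shannon58,CS99,Kramer23}
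\begin{align}
  C(P)=\sup_{A:\,\E{|X|^2}\le P} I(A;Y|S_R).
  \label{eq:cap}
\end{align}
Restricting the supremum defines three further rates:
\begin{itemize}
\item $\Rc(P)$, for conventional symbols \eqref{eq:conv} with any distribution of $U$;
\item $\Rcg(P)$, for conventional symbols with $U\sim\CN(0,1)$;
\item $\Rag(P)$, for adaptive symbols whose entries $X(s_T)$ are each CSCG, with any joint distribution.
\end{itemize}
The conventional rates use one deterministic policy and no time sharing.

For MIMO channels we replace \eqref{eq:model} with $\ul Y={\bf H}\ul X+\ul Z$, where $\bf H$ is $N\times M$, $\ul Z\sim\CN(\ul 0,{\bf I})$, $G=\|{\bf H}\|^2$, and $\E{\|\ul X\|^2}\le P$. A conventional symbol is then $\ul X={\bf B}(S_T)\,\ul U$ with $M\times M$ matrices ${\bf B}(s_T)$.

Since $1+GP(S_T)\le(1+GP)\max(1,P(S_T)/P)$, the upper bound of~\cite[Lemma~6]{Kramer23} satisfies
\begin{align}
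  \bar C(P):=\sup_{\E{P(S_T)}\le P}\E{\log\big(1+GP(S_T)\big)}\le\log(1+P)+\frac1e .
  \label{eq:cbar}
\end{align}
We also need the following result of Lapidoth and Moser~\cite{LM03}. If there is neither CSIT nor CSIR and $h(H)>-\infty$, then as $P\to\infty$
\begin{align}
  C(P)=\log\log P+\log\pi+\E{\log G}-h(H)+o(1).
  \label{eq:LM}
\end{align}
We apply \eqref{eq:LM} to Gaussian $H$ only. For $H\sim\CN(0,1)$ it reads $C(P)=\log\log P-1-\gamma+o(1)$.

\subsection{Scaling and Entropy Bounds}
The first lemma collects standard properties of AWGN; for the concavity see also~\cite{GSV05}.

\begin{lemma}\label{lem:scale}
Let $\ul Y_\rho=\sqrt\rho\,\ul W+\ul Z$, where the $N$-dimensional $\ul Z\sim\CN(\ul 0,{\bf I})$ is independent of $(B,\ul W,S)$. Then $I(B;\ul Y_\rho|S)$ is non-decreasing in $\rho>0$ and
\begin{align}
  I(B;\ul Y_1|S)\le I(B;\ul Y_\rho|S)+N\log^+(1/\rho).
  \label{eq:scale}
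\end{align}
Moreover, $I(\ul W;\ul Y_\rho|S)$ is concave in $\rho$. These informations are unchanged if $\sqrt\rho$ is multiplied by a fixed phase factor.
\end{lemma}
\begin{proof}
For $\rho<1$ we may write $\ul Y_\rho=\sqrt\rho\,\ul Y_1+\sqrt{1-\rho}\,\ul Z'$ with an independent copy $\ul Z'$ of $\ul Z$. This gives monotonicity, and the two informations in \eqref{eq:scale} differ by
\begin{align*}
  I(B;\ul Y_1|\ul Y_\rho,S)
  \le h\big(\ul Y_1-\ul Y_\rho/\sqrt\rho\,\big)-h\big(\ul Z\,\big|\,\sqrt\rho\,\ul Z+\sqrt{1-\rho}\,\ul Z'\big)
  =N\log\frac1\rho .
\end{align*}
Next, $\ul Y_{k\rho}$ is equivalent to $k$ observations of $\sqrt\rho\,\ul W$ in independent noise. The information added by the $k$th observation is its entropy given $S$ and the earlier observations, minus $h(\ul Z)$. This does not increase with $k$. The function is thus concave on every grid $\{\rho,2\rho,\dots\}$, and by monotonicity it is concave. The last claim follows from the circular symmetry of $\ul Z$.
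\end{proof}

\begin{lemma}\label{lem:ent}
Suppose $Y$ has a density, $\E{|Y|^2\,|\,W}=1+|W|^2$, and $m=\E{\log(1+|W|^2)}$ is finite. Then
\begin{align}
  h(Y)\le\log(\pi e)+m+\log(m+e-1).
  \label{eq:ent}
\end{align}
\end{lemma}
\begin{proof}
Let $\alpha=1/(1+m)$. Define the concave function $\psi$ by $\psi(u)=u-1$ for $0\le u\le1$ and $\psi(u)=\log u$ for $u\ge1$. Then $q(y)=e^{-(1+\alpha)\psi(|y|^2)}/(\pi c)$ is a density, where
\begin{align*}
  c=\frac1\alpha+\int_0^1e^{(1+\alpha)x}dx
   =\frac{e^\alpha}{\alpha}+\int_0^1e^{\alpha x}(e^x-1)\,dx
   \le e^\alpha(m+e-1).
\end{align*}
Jensen's inequality given $W$ shows that $\E{\psi(|Y|^2)}\le m$. The cross-entropy bound is thus at most $\log(\pi c)+(1+\alpha)m$, and inserting $\alpha m=1-\alpha$ gives \eqref{eq:ent}.
\end{proof}

\subsection{Adaptive Symbols as Random Policies}
The next lemma exchanges the roles of data and policy: a new symbol $U$ carries the message, and $A$ selects the policy.

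\begin{lemma}\label{lem:swap}
Consider a MIMO channel and an adaptive symbol with $\E{\|\ul X\|^2}\le P$. Let $\ul Y'=U{\bf H}\ul X+\ul Z$, where the scalar $U\sim\CN(0,1)$ is independent of all other variables. Then
\begin{align}
  I(A;\ul Y|S_R)\le\Rcg(P)+I(A;\ul Y'|S_R)+N(c_0+1/e).
  \label{eq:swap}
\end{align}
\end{lemma}
\begin{proof}
We have
\begin{align*}
  I(A;\ul Y|S_R)-Nc_0\overset{(a)}{\le}I(A;\ul Y'|S_R,U)
  \le I(A,U;\ul Y'|S_R)=I(A;\ul Y'|S_R)+I(U;\ul Y'|S_R,A)
\end{align*}
where step $(a)$ applies \eqref{eq:scale} with $\rho=|U|^2$. Given $A=a$, the last term is the rate of a conventional CSCG codebook with one stream and power $P_a$. By \eqref{eq:scale}, this rate is at most $\Rcg(P)+N\log^+(P_a/P)$. Finally, $\E{\log^+(P_A/P)}\le1/e$.
\end{proof}

\section{Generalized Mutual Information with CSIR}
\label{sec:gmi}
As in~\cite[Thm.~1]{Kramer23}, this section permits any scalar channel $Y=f(X,S_H,Z)$, where $S_T$ and $S_R$ are functions of a hidden state $S_H$. The powers $P(s_T)$ are fixed, and we assume $0<\E{|Y|^2|S_R}<\infty$. Jointly CSCG entries can be written as
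\begin{align}
  U(s_T)=\ul v(s_T)^\dag\,\ul U,\qquad \|\ul v(s_T)\|=1
  \label{eq:streams}
\end{align}
where $\ul U$ has $d$ independent $\CN(0,1)$ entries, $1\le d\le\infty$. Conventional codebooks have $d=1$.

Given $S_R=s_R$, the receiver uses an AWGN model whose input $\bar X$ is a weighted sum of the entries of $A$ (an integral for continuous $S_T$). Optimizing the model's gain and noise variance gives the GMI~\cite[Prop.~1 and Lemma~2]{Kramer23}
\begin{align}
  -\log\left(1-\frac{|\E{\bar XY^*\,|\,S_R=s_R}|^2}{\E{|\bar X|^2}\E{|Y|^2\,|\,S_R=s_R}}\right).
  \label{eq:gmi0}
\end{align}
Define
\begin{align}
  c(s_T,s_R)=\frac{\E{U(s_T)Y^*\,|\,S_T=s_T,S_R=s_R}}{\sqrt{\E{|Y|^2\,|\,S_R=s_R}}},\qquad
  \ul m(S_R)=\E{c(S_T,S_R)\,\ul v(S_T)\,\big|\,S_R}.
  \label{eq:cm}
\end{align}
The function $c(.)$ does not depend on $\ul v(.)$, and the Cauchy-Schwarz inequality gives $\E{|c(S_T,S_R)|^2\,|\,S_R}\le1$.

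\begin{theorem}\label{thm:gmi}
The supremum of the GMI over the receiver weights and the symbols \eqref{eq:streams} is
\begin{align}
  I^{(d)}=\sup_{\ul v(.)}\E{-\log\left(1-\|\ul m(S_R)\|^2\right)}\le\bar I .
  \label{eq:Id}
\end{align}
If $\bar I$ is finite, then it is attained if and only if there are real functions $\alpha,\beta$ such that, with probability one,
\begin{align}
  c(S_T,S_R)=|c(S_T,S_R)|\,e^{j\alpha(S_R)+j\beta(S_T)} .
  \label{eq:phase}
\end{align}
For every channel, conventional codebooks satisfy
\begin{align}
  I^{(1)}\ge\max\left(\frac\pi4\,I^{(\infty)},\;\; I^{(\infty)}-\frac12\Big(\gamma+\log\frac\pi4\Big)\right).
  \label{eq:round}
\end{align}
The additive loss is less than $0.168$ nats, or $0.243$ bits. The factor $\pi/4$ cannot be increased, even for the channels \eqref{eq:model}.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gmi}.
\end{proof}

\begin{remark}
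For the channels \eqref{eq:model}, $c(S_T,S_R)$ has the phase of $\E{H^*|S_T,S_R}$ whenever it is non-zero. Thus, \eqref{eq:phase} holds if $S_R$ is constant, $S_R=H$, $S_R=H\sqrt{P(S_T)}$, $S_T=H$, or $S_T$ is a function of $S_R$. In these cases Theorem~\ref{thm:gmi} recovers \eqref{eq:kramer}.
\end{remark}

\begin{remark}
Let $S_T,S_R$ be independent uniform bits, $H=(-1)^{S_TS_R}$, and $P(0)=P(1)=P$. The expression \eqref{eq:kramer} is $\log(1+P)$. However, the parallelogram law gives $\|\ul m(0)\|^2+\|\ul m(1)\|^2=P/(1+P)$. By convexity, it is best to make one of these terms zero, so the maximum GMI is $\frac12\log(1+P)$.
\end{remark}

\section{Mutual Information with Gaussian Entries}
\label{sec:gauss}
\subsection{Fixed Powers}
We return to \eqref{eq:model} and permit optimal decoding. For full CSIT and fixed powers, \cite[Sec.~VI-E]{Kramer23} poses the problem of choosing the correlation coefficients of jointly CSCG entries, and proceeds with full correlation. This choice maximizes the GMI. We show that it need not maximize the mutual information.

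\begin{theorem}\label{thm:corr}
Suppose $S_T=H$ takes on $\nu<\infty$ values, there is no CSIR, and $P(h)=P\cdot f(h)$ for a fixed function $f(.)$ for which the $\nu$ numbers $|h|^2f(h)$ are distinct. Consider the jointly CSCG adaptive symbols with these powers. If $\nu=2$, then a conventional symbol maximizes $I(A;Y)$ for every $P$. If $\nu\ge3$, then no conventional symbol maximizes $I(A;Y)$ once $P$ is sufficiently large.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:corr}.
\end{proof}

The reason is that the rate benefits when two states give nearly the same noiseless output. For a conventional codebook, all these coincidences occur together, near $U=0$. They are worth more if they occur separately.

\subsection{Optimized Powers}
The gain is bounded if the conventional codebook may choose its own powers.

\begin{theorem}\label{thm:gauss}
For every channel \eqref{eq:model} and every $P>0$, we have $\Rcg(P)\le\Rag(P)\le\Rcg(P)+1.57$.
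\end{theorem}
\begin{proof}
The first inequality holds by definition. For the second, write $X=\sqrt{P(S_T)}\,\tilde U$ with $\tilde U=U(S_T)$, where we use dummy CSCG entries if $P(s_T)=0$. Then $\tilde U\sim\CN(0,1)$ is independent of $(H,S_T,S_R)$, and the term in \eqref{eq:swap} satisfies
\begin{align*}
  I(A;Y'|S_R)\le I(A;Y'|S_R,S_T,H)\le I(\tilde U;\tilde UU)=h(\tilde UU)-\log(\pi e)+\gamma .
\end{align*}
Apply the cross-entropy bound with $q(y)=e^{-|y|/\beta}/(2\pi\beta^2)$ and $\beta=\pi/8$. Since $\E{|\tilde UU|}=\pi/4$, we obtain $I(\tilde U;\tilde UU)\le\log(\pi^2/32)+1+\gamma<0.402$. Lemma~\ref{lem:swap} and $0.402+c_0+1/e<1.57$ complete the proof.
\end{proof}

\section{Capacity of Scalar Fading Channels}
\label{sec:cap}
\subsection{Bounds for All SNR}
For a policy $b(.)$, let $W=H\,b(S_T)$ be the effective gain and define
\begin{align}
  \Lambda(b)=\E{\log(1+|W|^2)}-I(W;W+Z|S_R),\qquad
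  L(P)=\sup_{b:\,\E{|b(S_T)|^2}\le P}\Lambda(b).
  \label{eq:L}
\end{align}
The first term of $\Lambda(b)$ is the rate of a receiver that knows $W$, and the second is a penalty for not knowing $W$. Lower bounds of this type are well known~\cite{BPS98,Caire18}. The point of the next theorem is the converse, which shows that the penalty is nearly unavoidable for all adaptive codewords.

\begin{theorem}\label{thm:cap}
For every channel \eqref{eq:model} and every $P>0$, we have
\begin{align}
  L(P)\le\Rcg(P)\le C(P)\le L(P)+\log\big(\bar C(P)+e-1\big)+\frac1e .
  \label{eq:sandwich}
\end{align}
\end{theorem}
\begin{proof}
For the first inequality, let $Y=WU+Z$ with $U\sim\CN(0,1)$. We have
\begin{align*}
  h(Y|S_R)&\ge h(Y|W,S_R)=\log(\pi e)+\E{\log(1+|W|^2)}\\
  h(Y|U,S_R)&=\log(\pi e)+I(W;Y|U,S_R)\overset{(a)}{\le}\log(\pi e)+I(W;W+Z|S_R)
\end{align*}
where step $(a)$ uses the concavity in Lemma~\ref{lem:scale}. Subtracting gives $I(U;Y|S_R)\ge\Lambda(b)$.

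For the last inequality, consider any $A$ with $\E{|X|^2}\le P$. Jensen's inequality gives $m=\E{\log(1+|HX|^2)}\le\bar C(P)$, and Lemma~\ref{lem:ent} gives
\begin{align*}
  I(A;Y|S_R)&\le h(Y)-\log(\pi e)-I(HX;Y|A,S_R)\\
  &\le m-I(HX;Y|A,S_R)+\log(m+e-1)\\
  &=\E{\Lambda(A)}+\log(m+e-1).
\end{align*}
If $P_a>P$, scale the policy $a$ by $\sqrt{P/P_a}$. This reduces the first term of $\Lambda(a)$ by at most $\log(P_a/P)$ and does not increase the penalty. Hence $\Lambda(a)\le L(P)+\log^+(P_a/P)$, and $\E{\Lambda(A)}\le L(P)+1/e$.
\end{proof}

\begin{remark}
By \eqref{eq:cbar}, the gap in \eqref{eq:sandwich} is at most $\log(\log(1+P)+2.1)+1/e$. Conventional CSCG codebooks thus achieve the capacity pre-log, no matter how the quality of the CSIT and CSIR scales with $P$.
\end{remark}

\subsection{The Worst-Case Gap}
\begin{theorem}\label{thm:main}
As $P\to\infty$, we have
\begin{align}
  \sup\,\big[C(P)-\Rcg(P)\big]&=\log\log P-1-\gamma+o(1)\label{eq:main1}\\
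  \sup\,\big[C(P)-\Rc(P)\big]&=\log\log P-\log\log\log P-1+o(1)\label{eq:main2}
\end{align}
where, for each $P$, the suprema are over all distributions of $(H,S_T,S_R)$ with $\E{G}\le1$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper} for the upper bounds and Appendix~\ref{app:lower} for the lower bounds.
\end{proof}

The upper bounds refine Lemma~\ref{lem:swap}. We amplify the weak entries of $A$ so that multiplying them by $U$ costs almost no rate, and we limit the strong entries to power $P$. The strong entries do lose rate. However, their amplitudes then carry little information, and this saving more than pays for the loss.

\begin{remark}
The gap \eqref{eq:main2} occurs for a simple model: the fading is Rayleigh, the receiver knows $H$ with probability $\eps=1/\log\log P$, and the transmitter knows when this happens. The coherent state needs $|U|$ close to its root mean square, while the noncoherent state needs $\log|U|$ spread over a long interval, and scaling cannot reconcile the two. For fixed $\eps\le1/2$, Appendix~\ref{app:lower} gives a channel that does not depend on $P$ and has $C(P)-\Rc(P)\ge(1-\eps)\log\log P-O(1)$.
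\end{remark}

\section{MIMO Channels}
\label{sec:mimo}
\begin{theorem}\label{thm:mimo}
If $\bf H$ has rank at most one with probability one, in particular if $\min(M,N)=1$, then
\begin{align}
  C(P)-\Rcg(P)\le\log\big(\log(1+P)+2.1\big)+1.17\,N .
  \label{eq:rank1}
\end{align}
In contrast, for $M=N=2$ and every large $P$, there is a channel with $\E{G}\le1$ and
\begin{align}
  C(P)-\Rc(P)\ge\frac1{90}\log P-O(1).
  \label{eq:rank2}
\end{align}
\end{theorem}
\begin{proof}
Write ${\bf H}=\ul u\,\ul h^\dag$ with $\|\ul u\|=1$, and let $W=\ul h^\dag\ul X$. Given $\bf H$, the projection $\ul u^\dag\ul Y'=UW+Z$ is a sufficient statistic in Lemma~\ref{lem:swap}, where $Z\sim\CN(0,1)$ is independent of $A$, $U$, and the states. With $m=\E{\log(1+|W|^2)}$, Lemma~\ref{lem:ent} gives
\begin{align*}
  I(A;\ul Y'|S_R)\le I(A;\ul Y'|S_R,{\bf H})\le I(W;UW+Z)=h(UW+Z)-\log(\pi e)-m\le\log(m+e-1).
\end{align*}
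Since $|W|^2\le G\|\ul X\|^2$, Jensen's inequality and \eqref{eq:cbar} give $m\le\log(1+P)+1/e$. Inserting into \eqref{eq:swap} proves \eqref{eq:rank1}. Appendix~\ref{app:mimo} proves \eqref{eq:rank2}.
\end{proof}

\begin{remark}
The channel for \eqref{eq:rank2} depends on $P$, and its receiver knows $S_T$. The rate of a CSCG codebook thus depends only on the input covariance matrix for each $s_T$, and adding antennas with zero gain changes neither $C(P)$ nor $\Rcg(P)$. Consequently, the worst case of $C(P)-\Rcg(P)$ is $O(\log\log P)$ if and only if $\min(M,N)=1$.
\end{remark}

\section{Conclusions}
\label{sec:concl}
Conventional codebooks were compared with adaptive codewords under three criteria. For scalar channels with arbitrary side information, they lose less than 0.168 nats of GMI, less than 1.57 nats against Gaussian adaptive codewords with optimal decoding, and a double-logarithmic term against capacity. The worst case of the last loss was determined up to $o(1)$.

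Several constants remain open. We have not shown that the additive constants in Theorems~\ref{thm:gmi} and~\ref{thm:gauss} or the coefficient in \eqref{eq:rank2} are optimal. Theorem~\ref{thm:corr} rules out full correlation at high SNR but does not identify the best correlations. It would also be interesting to bound the loss for block fading with in-block feedback, where the inputs influence the CSIT.

\appendices

\section{Proof of Theorem~\ref{thm:gmi}}
\label{app:gmi}
\subsection{Maximum GMI}
Given $S_T=s_T$ and $S_R=s_R$, the vector $\ul U-\ul v(s_T)U(s_T)$ has zero mean and is independent of $Y$. Therefore
\begin{align*}
  \E{\ul U\,Y^*\,|\,S_R=s_R}=\sqrt{\E{|Y|^2\,|\,S_R=s_R}}\;\ul m(s_R).
\end{align*}
For $\bar X=\ul w^\dag\ul U$, the fraction in \eqref{eq:gmi0} is $|\ul w^\dag\ul m(s_R)|^2/\|\ul w\|^2\le\|\ul m(s_R)\|^2$. If $\ul m(s_R)\ne\ul 0$, equality holds for $\ul w=\ul m(s_R)$. This $\bar X$ is a weighted sum of the entries of $A$, by \eqref{eq:cm} and because $c(s_T,s_R)=0$ if $P(s_T)=0$. This proves the formula in \eqref{eq:Id}.

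Write $c=c(S_T,S_R)$. The bound in \eqref{eq:Id} follows from the triangle inequality $\|\ul m(S_R)\|\le\E{|c|\,\big|\,S_R}$. Attaining a finite $\bar I$ requires equality almost surely, i.e., $c\,\ul v(S_T)=|c|\,\ul e(S_R)$ for unit vectors $\ul e(s_R)$. Let $\ul g$ be an independent copy of $\ul U$. By Fubini's theorem, there is a realization of $\ul g$ for which $\ul g^\dag\ul v(S_T)$ and $\ul g^\dag\ul e(S_R)$ are almost surely defined and non-zero. Comparing phases in $c\,\ul g^\dag\ul v(S_T)=|c|\,\ul g^\dag\ul e(S_R)$ gives \eqref{eq:phase}. Conversely, if \eqref{eq:phase} holds, then $d=1$ and $v(s_T)=e^{-j\beta(s_T)}$ attain $\bar I$.

\subsection{Rounding to One Stream}
Fix $\ul v(.)$ and replace it with the random phases $z(s_T)=\ul g^\dag\ul v(s_T)/|\ul g^\dag\ul v(s_T)|$. Fix also $s_R$, and write $\ul m(s_R)=\rho\,\ul e$ with $\rho\ge0$ and $\|\ul e\|=1$. Let $\hat m$ be the scalar obtained from \eqref{eq:cm} with $z(.)$ in place of $\ul v(.)$. It is a function of $\ul g$ with $|\hat m|\le1$. The following expectations are over $\ul g$.

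Let $g_0=\ul g^\dag\ul e$. Regressing $g_0$ on $\ul g^\dag\ul v(s_T)$ gives $\E{z(s_T)g_0^*}=\E{|g_0|}\,\ul e^\dag\ul v(s_T)$, and hence $\E{\hat m\,g_0^*}=\rho\,\E{|g_0|}$. The weight $w=|g_0|/\E{|g_0|}$ thus satisfies
\begin{align*}
  \E{w\,|\hat m|}\ge\rho,\qquad\E{w}=1,\qquad\E{w^2}=\frac4\pi,\qquad
  -\E{\log w}=\frac12\Big(\gamma+\log\frac\pi4\Big)
\end{align*}
where we used \eqref{eq:moments}. Jensen's inequality for the measure with density $w$ gives
\begin{align}
  \E{w\,|\hat m|^k}\ge\rho^k,\qquad k=1,2,\dots
  \label{eq:wk}
\end{align}
By the Cauchy-Schwarz inequality, $\E{|\hat m|^{2k}}\ge(\pi/4)\rho^{2k}$. Dividing by $k$ and summing, we obtain
\begin{align*}
  \E{-\log(1-|\hat m|^2)}\ge-\frac\pi4\log(1-\rho^2).
\end{align*}
Moreover, \eqref{eq:wk} with $k=2$ gives
\begin{align*}
  \E{\log(1-|\hat m|^2)}+\E{\log w}\le\log\E{w\,(1-|\hat m|^2)}\le\log(1-\rho^2).
\end{align*}
Now average both bounds over $S_R$. Since $I^{(1)}$ is at least the average over $\ul g$ of the GMI of $z(.)$, we obtain \eqref{eq:round}.

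\subsection{Optimality of the Factor}
Let $S_T=\ul T$ be uniform on the unit sphere of $\mathbb C^n$, let $S_R$ be independent and uniform on $\{1,\dots,n\}$, and let $H=\sqrt n\,T_{S_R}^*$. Use the constant power $P$ and write $\theta=P/(1+P)$, so that $c(\ul t,r)=\sqrt{\theta n}\,t_r$. Choosing $\ul v(\ul t)$ as the entrywise conjugate of $\ul t$ gives $\|\ul m(r)\|^2=\theta/n$, and hence $I^{(\infty)}\ge\theta/n$.

For $d=1$, the vector $[m(1),\dots,m(n)]^T$ is $\sqrt{\theta n}\,\E{v(\ul T)\,\ul T}$. Projecting onto unit vectors shows that its norm is at most $\sqrt{\theta n}\,\E{|T_1|}\le\sqrt\theta$. Since $-\log(1-x)\le(1+P)x$ for $0\le x\le\theta$, we have $I^{(1)}\le(1+P)\,\theta\,\E{|T_1|}^2$. The ratio $I^{(1)}/I^{(\infty)}$ is thus at most $(1+P)\,n\,\E{|T_1|}^2$. This tends to $\pi/4$ as $P\to0$ and $n\to\infty$, because $\sqrt n\,T_1$ has unit variance and converges in distribution to $\CN(0,1)$.

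\section{Proof of Theorem~\ref{thm:corr}}
\label{app:corr}
Label the states as $S\in\{1,\dots,\nu\}$ with probabilities $p_s>0$, and absorb the phases of $H$ into the entries. Then $Y=\sqrt P\,\sigma_SU_S+Z$ with distinct $\sigma_s\ge0$ and $U_s\sim\CN(0,1)$. The entropy $h(Y)$ does not depend on the correlations, and $h(Y|A)=\log(\pi e)+\Ent(S)-\Ent(S|Y,A)$. We must therefore maximize $\Ent(S|Y,A)=\E{F(\ul X)}$, where $X_s=\sqrt P\,\sigma_sU_s$ and
\begin{align*}
  F(\ul x)=\sum_s\int_{\mathbb C}f_s\log\Big(1+\sum_{t\ne s}\frac{f_t}{f_s}\Big)dy,\qquad
  f_s(y)=\frac{p_s}{\pi}\,e^{-|y-x_s|^2}.
\end{align*}
For $\nu=2$, Lemma~\ref{lem:scale} shows that $F$ is a non-increasing function of $|x_1-x_2|$. The CSCG variable $X_1-X_2$ has the smallest variance if $U_1=U_2$, which proves the first claim.

Now let $\nu\ge3$. For each pair $i=\{s,t\}$, define
\begin{align*}
  F_i=\int_{\mathbb C}\left[f_s\log\Big(1+\frac{f_t}{f_s}\Big)+f_t\log\Big(1+\frac{f_s}{f_t}\Big)\right]dy
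  \le2\int_{\mathbb C}\sqrt{f_sf_t}\,dy\le e^{-|x_s-x_t|^2/4}.
\end{align*}
The function $F_i$ depends only on the difference $x_s-x_t$. Let $k_i<\infty$ be its integral over this difference. We have
\begin{align}
  \sum_iF_i-\sum_{i\ne i'}\sqrt{F_iF_{i'}}\;\le\;\max_iF_i\;\le\;F\;<\;\sum_iF_i
  \label{eq:pairs}
\end{align}
where the last step uses $\log(1+\sum_tu_t)<\sum_t\log(1+u_t)$ for two or more positive $u_t$. Define
\begin{align*}
  B=\sum_{i=\{s,t\}}\frac{k_i}{\pi(\sigma_s-\sigma_t)^2}.
\end{align*}

A conventional symbol has $U_s=z_sU$ with $|z_s|=1$. The density of $\sqrt P\,U$ is at most $1/(\pi P)$, so \eqref{eq:pairs} gives
\begin{align*}
  P\,\E{F(\ul X)}\le\frac1\pi\int_{\mathbb C}F(\sigma_1z_1u,\dots,\sigma_\nu z_\nu u)\,du
  <\sum_{i=\{s,t\}}\frac{k_i}{\pi|\sigma_sz_s-\sigma_tz_t|^2}\le B .
\end{align*}
The integral does not depend on $P$, and it is continuous in $(z_1,\dots,z_\nu)$ by dominated convergence. By compactness, there is a $B'<B$ with $P\,\E{F(\ul X)}\le B'$ for all $P$ and all conventional symbols.

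Next, let all correlation coefficients be $\rho$, where $0<\rho<1$. At most one $\sigma_s$ is zero, so the differences $X_s-X_t$ of two distinct pairs are linearly independent. Their joint density is thus $O(P^{-2})$, which gives $\E{\sqrt{F_iF_{i'}}}=O(P^{-2})$. By \eqref{eq:pairs} and dominated convergence,
\begin{align*}
  \lim_{P\to\infty}P\,\E{F(\ul X)}=\sum_{i=\{s,t\}}\frac{k_i}{\pi(\sigma_s^2+\sigma_t^2-2\rho\,\sigma_s\sigma_t)} .
\end{align*}
This limit tends to $B$ as $\rho\to1$, so it exceeds $B'$ for some fixed $\rho<1$. This proves the second claim.

\section{Upper Bounds for Theorem~\ref{thm:main}}
\label{app:upper}
Write $\ell=\log\log P$ and $\kappa=\ell^2$, and let $P$ be large. All $o(1)$ and $O(1)$ terms in this appendix are uniform over the channel and the adaptive symbol. Let $U$ be circularly symmetric and independent of all other variables, and define
\begin{align*}
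  V=\log|U|^2,\qquad\eta=h(V),\qquad\zeta=\E{(-V)^+}.
\end{align*}
We treat two choices together.
\begin{itemize}
\item For \eqref{eq:main1}, let $U\sim\CN(0,1)$ and $R=\Rcg(P)$. Then $\eta=1+\gamma$, $\zeta=c_0$, and $\E{(-V-\kappa)^+}\le e^{-\kappa}$.
\item For \eqref{eq:main2}, let $-V$ be exponential with mean $\zeta=\ell-\sqrt\ell$, and let $R=\Rc(P)$. Then $\eta=1+\log\zeta=1+\log\ell+o(1)$ and $\E{(-V-\kappa)^+}=\zeta e^{-\kappa/\zeta}$.
\end{itemize}
Both choices have $\E{|U|^2}\le1$, and hence $\E{|V|}\le\zeta+1$. Both also satisfy
\begin{align}
  \E{(-V-\kappa)^+}=o(1),\qquad\log(\zeta+2)-\eta=O(1),\qquad\ell-\eta-\zeta-3\log\kappa\to\infty .
  \label{eq:Uprops}
\end{align}
It suffices to prove
\begin{align}
  C(P)\le R+\ell-\eta+o(1).
  \label{eq:goal}
\end{align}

\subsection{A Noncoherent Channel}
Let $\theta=e^{-\ell/2}$. We first show that every $W$ independent of $(U,Z)$ satisfies
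\begin{align}
  I(W;UW+Z)\le\ell-\eta+o(1)+\theta\,\E{|W|^2}/P
  \label{eq:noncoh}
\end{align}
with an $o(1)$ term that does not depend on $W$. Let $Q_1$ be the circularly-symmetric distribution under which $\log|\cdot|^2$ has the density
\begin{align*}
  q(v)=\frac{\exp\big(-\theta\,{\rm dist}(v,[0,\log P])\big)}{e^\ell(1+2\theta)} .
\end{align*}
Let $P_Z$ be the distribution of $Z$ and let $Q=(1-\theta)\,Q_1*P_Z+\theta P_Z$, where $*$ is convolution. The mutual information is at most the average of $D(P_{Uw+Z}\|Q)$ over $W=w$. If $|w|\le1$, then $Q\ge\theta P_Z$ and the convexity of divergence give
\begin{align*}
  D(P_{Uw+Z}\|Q)\le\log(1/\theta)+|w|^2\E{|U|^2}\le\ell/2+1\le\ell-\eta .
\end{align*}
If $|w|>1$, then $Q\ge(1-\theta)\,Q_1*P_Z$ and data processing give
\begin{align*}
  D(P_{Uw+Z}\|Q)&\le-\log(1-\theta)+D(P_{Uw}\|Q_1)\\
  &=-\log(1-\theta)-\eta-\E{\log q\big(V+\log|w|^2\big)}\\
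  &\le\ell-\eta+\log\frac{1+2\theta}{1-\theta}+\theta\left(\E{|V|}+\frac{|w|^2}{P}\right).
\end{align*}
Since $\theta\,\E{|V|}\to0$, we obtain \eqref{eq:noncoh}.

\subsection{Amplifying and Limiting the Entries}
Consider any $A$ with $\E{|X|^2}\le P$ and define
\begin{align*}
  J=\left\lceil\left(\kappa+\log\frac{|X|^2}{P}\right)^+\right\rceil,\qquad
  X'=e^{(\kappa-J)/2}X,\qquad Y'=UHX'+Z
\end{align*}
where $J=0$ if $X=0$. We always have $|X'|^2\le P$, and $|X'|^2>P/e$ if $J\ge1$. Given $A=a$, the variable $X'$ is a function of $S_T$. Thus $UX'$ is a conventional symbol with power at most $P$, and
\begin{align}
  I(U;Y'|S_R,A)\le R .
  \label{eq:isconv}
\end{align}
Write $\Delta=\E{(J-\kappa-V)^+}$. We have
\begin{align}
  I(A;Y|S_R)&\le I(A;Y|S_R,J)+\Ent(J)\nonumber\\
  &\overset{(a)}{\le}I(A;Y'|S_R,J,U)+\Delta+\Ent(J)\nonumber\\
  &\overset{(b)}{\le}I(U;Y'|S_R,J,A)+I(A;Y'|S_R,J)+\Delta+\Ent(J)\nonumber\\
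  &\overset{(c)}{\le}R+I(A;H|S_R,J)+I(A;Y'|S_R,J,H)+\Delta+2\Ent(J)\nonumber\\
  &\overset{(d)}{\le}R+I(X';Y'|J,H)+\Delta+3\Ent(J).
  \label{eq:chain}
\end{align}
Step $(a)$ applies \eqref{eq:scale} for each value of $(J,U)$ with $\rho=e^{\kappa-J+V}$. Step $(b)$ expands $I(A,U;Y'|S_R,J)$ in two ways. Step $(c)$ uses \eqref{eq:isconv}, the fact that conditioning on $J$ changes a mutual information by at most $\Ent(J)$, and the chain rule for $I(A;H,Y'|S_R,J)$. Step $(d)$ uses $I(A;H|S_R)=0$ and the Markov chain $[A,S_R]-[X',J,H]-Y'$.

\subsection{Bounding the Remaining Terms}
Let $\delta=\Pr{J\ge1}$ and $\tau=1+\log(1+1/\delta)$; terms multiplied by $\delta$ are absent if $\delta=0$. We have $(J-\kappa)^+\le1+\log(1+|X|^2/P)$ and $\E{|X|^2\,|\,J\ge1}\le P/\delta$. Jensen's inequality thus gives $\E{(J-\kappa)^+\,|\,J\ge1}\le\tau$. Splitting $\Delta$ according to whether $J=0$ and using \eqref{eq:Uprops}, we obtain
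\begin{align}
  \Delta\le\delta(\tau+\zeta)+o(1).
  \label{eq:Delta}
\end{align}
The entropy of the indicator of $\{J\ge1\}$ is at most $\delta\tau$, and a positive-integer variable with mean $x$ has entropy at most $\log(ex)$. Therefore
\begin{align}
  \Ent(J)\le\delta\tau+\delta\log\big(e(\kappa+\tau)\big)\le\delta(\log\kappa+3\tau).
  \label{eq:HJ}
\end{align}

Consider next $I(X';Y'|J,H)$. For $J=0$, set $W=HX'$. We have $I(X';Y'|H,J=0)\le I(W;UW+Z|J=0)$ and $(1-\delta)\E{|W|^2\,|\,J=0}\le P\,\E{G}\le P$. By \eqref{eq:noncoh}, this value of $J$ contributes at most $(1-\delta)(\ell-\eta)+o(1)$.

For $J=k\ge1$, the variable $\Xi=\log(|X'|^2/P)$ lies in $(-1,0]$. By data processing and the circular symmetry of $U$,
\begin{align*}
  I(X';Y'|H,J=k)\le I(X';UX'|J=k)=h(\Xi+V|J=k)-\eta\le\log\big(2e(\zeta+2)\big)-\eta=O(1)
\end{align*}
where we used that a real variable with absolute first moment $x$ has differential entropy at most $\log(2ex)$.

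Inserting these bounds and \eqref{eq:Delta}--\eqref{eq:HJ} into \eqref{eq:chain} gives
\begin{align*}
  I(A;Y|S_R)\le R+\ell-\eta+o(1)-B\delta+10\,\delta\log(1+1/\delta)
\end{align*}
where $B=\ell-\eta-\zeta-3\log\kappa-O(1)$ tends to infinity by \eqref{eq:Uprops}. The last two terms sum to at most $10\sqrt\delta-B\delta\le25/B=o(1)$. This proves \eqref{eq:goal}.

\section{Lower Bounds for Theorem~\ref{thm:main}}
\label{app:lower}
We again write $\ell=\log\log P$.

\subsection{Gaussian Codebooks}
This bound follows from the ideas of~\cite{LS02,LM03}. Let $H\sim\CN(\sqrt{1-\eps},\eps)$ with $0<\eps<1$, and suppose there is neither CSIT nor CSIR. For $U\sim\CN(0,1)$, data processing gives
\begin{align*}
  \Rcg(P)\le I(U;HU)=h(HU)-h(H)+\gamma\le\log(\pi e)-h(H)+\gamma .
\end{align*}
By \eqref{eq:LM}, the gap is at least $\ell-1-\gamma+\E{\log G}+o(1)$. The function $\log|h|^2$ is subharmonic, so $\E{\log G}\ge\log(1-\eps)$. Since $\eps$ can be arbitrarily small, the lower bound in \eqref{eq:main1} follows.

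\subsection{General Codebooks}
Let $H\sim\CN(0,1)$, let $S_T$ be an independent bit with $\Pr{S_T=1}=\eps\le1/2$, and let $S_R=[S_T,S_TH]$. An adaptive symbol can use a different input distribution of power $P$ in each state. By \eqref{eq:moments} and \eqref{eq:LM},
\begin{align}
  C(P)\ge\eps(\log P-\gamma)+(1-\eps)(\ell-1-\gamma)-o(1)
  \label{eq:Clow}
\end{align}
uniformly in $\eps$.

Now consider \eqref{eq:conv} with $\E{|U|^2}=1$. Both $|b(0)|^2$ and $|b(1)|^2$ are at most $Q=P/\eps$. Let $X=\sqrt Q\,U$. By Lemma~\ref{lem:scale}, the rate is at most $(1-\eps)I_0+\eps I_1$, where $I_0=I(X;HX+Z)$ and $I_1=I(X;HX+Z|H)$. Define the power back-off
\begin{align*}
  T=\log\frac{1+Q}{1+|X|^2}
\end{align*}
which has $\E{e^{-T}}=1$ and a finite mean $\mu\ge0$.

For $I_0$, we may write the output as $Y=\sqrt{1+|X|^2}\,\tilde U$, where $\tilde U\sim\CN(0,1)$ is independent of $X$. The statistic $\Xi=\log((1+Q)/|Y|^2)=T-\log|\tilde U|^2$ is sufficient, and it has $\E{\Xi}=\mu+\gamma$ and $\E{e^{-\Xi}}=1$. Apply the cross-entropy bound with $q(\xi)=\eps^\eps\exp(-\eps\xi-\eps e^{-\xi})/\Gamma(\eps)$. Since the gamma function satisfies $\Gamma(\eps)\le1/\eps$, we obtain
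\begin{align}
  I_0=h(\Xi)-1-\gamma\le\log\frac1\eps-1-\gamma+\eps\mu+\eps\Big(1+\gamma+\log\frac1\eps\Big).
  \label{eq:I0}
\end{align}

For $I_1$, the concavity in Lemma~\ref{lem:scale} gives $I_1\le I(X;X+Z)$. Let $K=\lceil T\rceil$, so that $1+|X|^2\le(1+Q)e^{1-K}$. The AWGN capacity bound for each value of $K$ gives
\begin{align*}
  I_1\le\Ent(K)+I(X;X+Z|K)\le\Ent(K)+\log(1+Q)+1-\mu .
\end{align*}
We have $\E{(-T)^+}\le\E{e^{-T}}=1$, and hence $\E{|K|}\le\mu+3$. The cross-entropy bound with probabilities proportional to $e^{-\eps|k|}$ gives $\Ent(K)\le\eps(\mu+3)+\log(1+2/\eps)$. Thus, for $P\ge1$,
\begin{align}
  I_1\le\log P-(1-\eps)\mu+O\big(\log(1/\eps)\big).
  \label{eq:I1}
\end{align}

The terms with $\mu$ in \eqref{eq:I0}--\eqref{eq:I1} cancel in $(1-\eps)I_0+\eps I_1$. Subtracting from \eqref{eq:Clow}, we have
\begin{align*}
  C(P)-\Rc(P)\ge(1-\eps)\Big(\ell-\log\frac1\eps\Big)-O\Big(\eps\log\frac1\eps\Big)-o(1)
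\end{align*}
with an absolute implied constant. For $\eps=1/\ell$, the right-hand side is $\ell-\log\ell-1-o(1)$, as required for \eqref{eq:main2}.

\section{Proof of \eqref{eq:rank2}}
\label{app:mimo}
The example exploits that rational combinations of integers take on few values, an effect familiar from interference channels~\cite{EO09}. By Lemma~\ref{lem:scale}, changing $P$ by a bounded factor changes $C(P)$ and $\Rc(P)$ by $O(1)$. We may thus assume that $P=n^{18}$ for an integer $n\ge2$. Let $r=n^4$, so that $P=r^4n^2$.

Let $S_R$ take on the values $0,1,2$ with probabilities $2/5$, $1/5$, $2/5$. The respective channel matrices are
\begin{align*}
  {\bf H}=\frac{1}{r^2}\,{\bf I},\qquad
  {\bf H}=\frac1r\begin{bmatrix}\Theta_1&\Theta_2\\0&0\end{bmatrix},\qquad
  {\bf H}={\bf I}
\end{align*}
where $\Theta_1,\Theta_2$ are independent, uniform on $\{1,\dots,r\}$, and known to neither terminal. We have $\E{\Theta_i^2}\le0.4\,r^2$, so $\E{G}\le1$. The CSIT is $S_T=1$ if $S_R=2$, and $S_T=0$ otherwise. Write $I_s=I(A;\ul Y|S_R=s)$.

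\subsection{An Adaptive Symbol}
Choose $\ul X(1)\sim\CN(\ul 0,(P/2){\bf I})$, which gives $I_2\ge2\log P-O(1)$. Choose $\ul X(0)=\sqrt{P/2}\;U\,[1,K/n]^T$, where $U\sim\CN(0,1)$ and $K$ is independent and uniform on $\{1,\dots,n\}$.

For $S_R=0$, the outputs are $Y_1=nU/\sqrt2+Z_1$ and $Y_2=KU/\sqrt2+Z_2$. By \eqref{eq:scale}, we have $I(K;Y_2|U)\ge I(K;K+Z_2)-O(1)$. This is $\log n-O(1)$, since rounding the real part of $K+Z_2$ recovers $K$ up to an integer error of bounded entropy. Hence
\begin{align*}
  I_0\ge I(U;Y_1)+I(K;Y_2|U)\ge3\log n-O(1).
\end{align*}
For $S_R=1$, we have $Y_1=\sqrt{P/2}\;\Xi\,U+Z_1$, where $\Xi=(n\Theta_1+K\Theta_2)/(rn)$ takes on at most $2rn$ values. Moreover, $\E{\log\Xi}\ge\E{\log(\Theta_1/r)}\ge-1$, so
\begin{align*}
  I_1\ge I(U;Y_1|\Xi)-\Ent(\Xi)\ge\log P-5\log n-O(1).
\end{align*}
Averaging over $S_R$ gives
\begin{align}
  C(P)\ge\log P+\tfrac15\log n-O(1).
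  \label{eq:mimoC}
\end{align}

\subsection{Conventional Symbols}
Consider $\ul X={\bf B}(S_T)\ul U$. After a linear change of variables, and after adding unused entries if necessary, we may assume $\E{\ul U\,\ul U^\dag}={\bf I}$. Then $\|{\bf B}(s_T)\|^2\le Q$ for both states, where $Q=3P$. The receiver knows $S_T$, so by Lemma~\ref{lem:scale} we may assume for an upper bound that ${\bf B}={\bf B}(0)$ has $\|{\bf B}\|^2=Q$.

Let $\ul{\tilde U}=\ul U+\ul Z'/\sqrt Q$ with an independent $\ul Z'\sim\CN(\ul 0,{\bf I})$, and let $D$ be the divergence of the distribution of $\ul{\tilde U}$ from $\CN(\ul 0,(1+1/Q){\bf I})$. The output for $S_R=2$ is a degraded version of $\ul{\tilde U}$, so
\begin{align}
  I_2\le I(\ul U;\ul{\tilde U})=2\log(1+Q)-D .
  \label{eq:m2}
\end{align}

If both eigenvalues of ${\bf B}{\bf B}^\dag$ are at least $r^4$, let $\set I=\{1,2\}$. Otherwise let $\set I=\{i\}$, where row $i$ of $\bf B$ has squared norm at least $Q/2\ge r^4$. In both cases, the Gaussian entropy bound gives
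\begin{align}
  I_0\le\log\det\big({\bf I}+r^{-4}{\bf B}{\bf B}^\dag\big)\le2|\set I|\log n+O(1).
  \label{eq:m0}
\end{align}
Let $\set D$ be the set of integer vectors that are supported on $\set I$ and have entries of magnitude less than $r$. Then $|\set D|\le4r^2$, and $\|\ul d^T{\bf B}\|^2\ge r^4$ for all non-zero $\ul d\in\set D$.

For $S_R=1$, we have $\E{|Y_1|^2}\le1+2Q$, and therefore
\begin{align}
  I_1\le\log(1+2Q)-I(\Theta_1,\Theta_2;Y_1|\ul U)
  \le\log(1+2Q)-|\set I|\log r+\Ent(\Theta_{\set I}|Y_1,\ul U,\Theta_{\set I^c}).
  \label{eq:m1a}
\end{align}
The last entropy is the expected logarithm of a sum of likelihood ratios $L_{\theta}$, one for each candidate value $\theta$ of $\Theta_{\set I}$, taken relative to the true value. We use $\sum L_\theta\le(\sum\sqrt{L_\theta})^2$ and apply Jensen's inequality to the noise to obtain
\begin{align*}
  \Ent(\Theta_{\set I}|Y_1,\ul U,\Theta_{\set I^c})
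  &\le2\,\E{\log\sum_{\ul d\in\set D}\exp\Big(-\frac{|\ul d^T{\bf B}\ul U|^2}{4r^2}\Big)}\\
  &\overset{(a)}{\le}2+2\,\E{\log\sum_{\ul d\in\set D}\exp\Big(-\frac{|\ul d^T{\bf B}\ul{\tilde U}|^2}{8r^2}\Big)}
  \overset{(b)}{\le}2+2D+2\log33 .
\end{align*}
Step $(a)$ uses $|\ul d^T{\bf B}\ul{\tilde U}|^2\le2|\ul d^T{\bf B}\ul U|^2+4r^2\|\ul Z'\|^2$. Step $(b)$ uses the change-of-measure inequality ${\rm E}_p[\log f]\le D(p\|q)+\log{\rm E}_q[f]$, with $q$ the Gaussian distribution that defines $D$. Under $q$, each term with $\ul d\ne\ul 0$ has mean at most $8/r^2$, so the sum has mean at most $33$. Inserting into \eqref{eq:m1a} gives
\begin{align}
  I_1\le\log P-4|\set I|\log n+2D+O(1).
  \label{eq:m1}
\end{align}

By \eqref{eq:m2}, \eqref{eq:m0}, and \eqref{eq:m1}, the terms with $D$ and $|\set I|$ cancel in $\frac25I_0+\frac15I_1+\frac25I_2$, and we obtain $\Rc(P)\le\log P+O(1)$. Comparing with \eqref{eq:mimoC} and using $\log n=\frac1{18}\log P$ proves \eqref{eq:rank2}.

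\end{document}
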